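\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Schur--Agler algebras of matrix polyhedra]
{Schur--Agler algebras and bounded holomorphic functions on matrix polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic matrix function $Q$ which defines a bounded domain
$\Omega=\{\|Q\|<1\}\subset\CC^n$ determines an algebra $H^\infty_Q$ of
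functions admitting a transfer function realization. We consider whether
$Q$ can be chosen so that $H^\infty_Q=H^\infty(\Omega)$, as it can on the
disc and the bidisc. We prove that this is impossible as soon as the
boundary has one smooth point with nonzero Levi form. For $n\geq 3$ we
prove that, for every $\Omega$ and every $Q$, the constant in the
corresponding von Neumann inequality is at least the constant for three
commuting contractions. That constant was recently shown to be infinite,
so the equality never holds in three or more variables. We also show that
no finite family of Lipschitz test functions yields $H^\infty(\Omega)$,
even up to equivalence of norms, if $\Omega$ is a bounded domain with
$C^2$ boundary and $n\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Von Neumann's inequality, and And\^o's extension of it to commuting pairs
\cite{An}, have a function theoretic form: a holomorphic function bounded
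by one on the disc or on the bidisc is the transfer function of a
contractive colligation. On the bidisc this is Agler's theorem \cite{Ag},
and it is the basis of Pick interpolation there.

Ambrozie and Timotin \cite{AT} and Ball and Bolotnikov \cite{BB} carried
the realization theory over to domains defined by a matrix polynomial.
It was developed further in \cite{AMY}, \cite{DM}, \cite{J1} and
\cite{MP}. To describe it, let $\Omega\subset\CC^n$ be a bounded domain.
A {\it test function} is a holomorphic map $Q:\Omega\to B(\cE)$, where
$\cE$ is a Hilbert space, such that $\|Q(z)\|<1$ on $\Omega$. A finite
family of test functions is identified with its direct sum, and
rectangular matrices are made square by adding zeros. The {\it
Schur--Agler class} of $Q$ consists of the functions
\begin{equation}\label{real}
f(z)=D+C\,(Q(z)\otimes I_\cH)\big(I-A(Q(z)\otimes I_\cH)\big)^{-1}B,
\end{equation}
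where $\cH$ is a Hilbert space and
$\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a
contraction on $(\cE\otimes\cH)\oplus\CC$. The scalar multiples of these
functions form the {\it Schur--Agler algebra}
$H^\infty_Q\subseteq H^\infty(\Omega)$.

The algebra $H^\infty_Q$ depends on $Q$, and it grows when further test
functions are added. The theory applies to all bounded holomorphic
functions only if one can solve the following problem:
$$
\text{\it given $\Omega$, find a matrix function $Q$ such that
$H^\infty_Q=H^\infty(\Omega)$.}
$$
This is the finite case of the problem of finding test functions for a
given algebra; see \cite{DM} and \cite[Section 4]{BG}. There are positive
results for planar domains \cite{DEY}, and the symmetrized bidisc has a
realization theory based on an infinite family \cite{AY}.

Most of the negative results concern particular choices of $Q$. On the
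Euclidean ball, the row of coordinates gives a proper subalgebra of
$H^\infty$ by the work of Drury \cite{Dr}. Kumar and Mal \cite{KM} showed
that the row and the column together do not give von Neumann's inequality
with constant one. On the tridisc, the coordinates do not give the whole
unit ball of $H^\infty$ by the example of Kaijser and Varopoulos
\cite{V}. Jury \cite{J2}, answering a question of
Kalyuzhnyi-Verbovetskyi, showed that arbitrary linear pencils do not give
it either. Very recently it was shown in \cite{Tr} that the best constant
$C_3$ in von Neumann's inequality for three commuting contractions is
infinite. For general domains, Biswas \cite{Bi} showed under additional
hypotheses that only the disc and the bidisc have finitely many scalar
test functions which give exactly the unit ball of $H^\infty$. These
results leave open whether some nonlinear matrix function $Q$ gives all of
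$H^\infty$, with an equivalent norm, on the ball, on the tridisc, or on
any other domain in three or more variables.

We call $(\Omega,Q)$ a {\it matrix polyhedron} if $Q$ is matrix valued and
holomorphic near $\overline\Omega$, with $\|Q\|<1$ on $\Omega$ and
$\|Q\|=1$ on $\partial\Omega$. Every bounded component of the set
$\{\|Q\|<1\}$ defined by a matrix polynomial is of this kind. No
convexity, smoothness or transversality is assumed. Our main result,
Theorem \ref{main}, implies that
$$
H^\infty_Q\neq H^\infty(\Omega)
$$
{\it for every matrix polyhedron with $n\geq3$, and for every matrix
polyhedron with $n=2$ whose boundary has a smooth point with nonzero Levi
form.} The theorem of \cite{Tr} is needed only for Levi flat boundaries.
In that case the example in \cite{V} alone already shows, through our
theorem, that the Schur--Agler class is smaller than the unit ball of
$H^\infty(\Omega)$.

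In Section 1, we reduce the problem to a von Neumann inequality for
commuting matrices. In Section 2, we use a Stein equation to construct
commuting pairs which violate this inequality by arbitrarily large
factors. We then show that, after scaling towards a boundary point, these
pairs pass every sufficiently regular test. In Section 3, we treat smooth
domains and the polydisc, where Lipschitz test functions can be allowed.
In Section 4, we descend through the complex faces of a matrix polyhedron.
Either some face is curved and Section 2 applies, or there are three
nested flat faces, along which any three commuting strict contractions can
be inserted.

The bidisc shows that the Levi flat case in two variables is a real
exception. We do not determine which of these polyhedra satisfy
$H^\infty_Q=H^\infty(\Omega)$, and we do not treat test functions with no
boundary regularity.

\section{Admissible tuples and the constant $K(\Omega,Q)$}

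This section fixes the notation and relates realizations to matrix
inequalities. We write $\HH=\{\re w>0\}$, and $X>0$ means that $X$ is
positive and invertible. The algebra of functions holomorphic on $\Omega$
and continuous on $\overline\Omega$ is denoted by $A(\Omega)$.

Let $T$ be a commuting $n$-tuple of $m\times m$ matrices, with joint
spectrum $\sigma(T)$. If $g$ is holomorphic near $\sigma(T)$ with values
in $B(\cE)$, then $g(T)\in B(\cE\otimes\CC^m)$ is defined by substituting
$T$ in the Taylor series of $g$ on each joint generalized eigenspace. This
calculus respects products and compositions, so it can be computed in any
holomorphic coordinates. For fixed $T$, it is continuous under uniform
convergence near $\sigma(T)$.

We say that $T$ is {\it admissible} for a test function $Q$ on $\Omega$ if
$\sigma(T)\subset\Omega$ and $\|Q(T)\|<1$. Set
$$
K(\Omega,Q):=\sup\{\|f(T)\|:\ T\text{ admissible},\ f\in A(\Omega),\
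\|f\|_\infty\leq1\}.
$$

\begin{proposition}\label{reduce}
If $K(\Omega,Q)>1$, then some $f\in A(\Omega)$ with $\|f\|_\infty\leq 1$
has no realization \eqref{real}. If $K(\Omega,Q)=\infty$, then
$A(\Omega)\cap H^\infty_Q$ is meagre in $A(\Omega)$; in particular,
$H^\infty_Q\neq H^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Let $f$ be given by \eqref{real} and let $T$ be admissible. Then $f(T)$ is
given by the same formula, with the strict contraction $Q(T)$ in place of
$Q(z)$ and with the colligation tensored by the identity. Hence
$\|f(T)\|\leq1$, which gives the first assertion. The second follows from
the Banach--Steinhaus theorem for the maps $f\mapsto f(T)$.
\end{proof}

Let $C_3$ be the supremum of $\|P(T_1,T_2,T_3)\|$ over all commuting
triples of contractive matrices and all polynomials $P$ bounded by one on
$\DD^3$. By \cite{V} we have $C_3>1$. We quote the following result from
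the preprint \cite{Tr}.

\begin{theorem}[\cite{Tr}]\label{triples}
$C_3=\infty$.
\end{theorem}

Replace $T_i$ by $rT_i$, with $r<1$ close to $1$, and take Cayley
transforms. This shows that for every $K<C_3$ there are commuting matrices
$S_1,S_2,S_3$ and a function $\varphi$, holomorphic near
$\overline\HH^{\,3}$, such that
\begin{equation}\label{cayley}
\re S_i>0,\qquad |\varphi|\leq1\ \text{ on }\overline\HH^{\,3},\qquad
\|\varphi(S_1,S_2,S_3)\|>K.
\end{equation}

We need one more standard fact. If $S$ is a matrix with $\re S>0$, then
$\|S-rI\|<r$ for large $r$. By unitary dilation, $S$ is a compression of a
normal operator with spectrum in a closed disc $\Delta_S\subset\HH$.
Therefore
\begin{equation}\label{affine}
\|k(S)\|\leq\max_{\Delta_S}\|k\|
\qquad\text{for every affine map }k:\CC\to B(\cE).
\end{equation}

\section{Hankel matrices and commuting pairs near a boundary point}

In this section we construct the pairs which detect curvature. The
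similarity in the next lemma is a variant of Rota's \cite{R}. Placing a
Hankel matrix between a shift and its adjoint is the Foguel--Hankel
construction; Hartz \cite[Section 2]{H} uses it for von Neumann's
inequality with operator coefficients. For $N\geq1$, put
$$
g_N(t):=\sum_{j=1}^N2^{j/2}t^{2^j},\qquad
\Phi_N(w,z):=\frac{z}{3(w+1)}\,g_N\Big(\frac{w-1}{w+1}\Big).
$$

\begin{lemma}\label{hankel}
We have $|\Phi_N|\leq1$ on $\{\re w\geq|z|^2\}$. There are commuting
matrices $W,Z$ such that
$$
Z^2=0,\qquad 2\re W>Z^*Z+ZZ^*,\qquad \|\Phi_N(W,Z)\|\geq\sqrt N/20.
$$
\end{lemma}

\begin{proof}
If $|t|=e^{-s}$ with $s>0$, comparison with the integrals over
$[2^{j-1},2^j]$ gives
$$
|g_N(t)|\leq 2\int_0^\infty x^{-1/2}e^{-sx}\,dx=2\sqrt{\pi/s}.
$$
Since $1-|t|^2\leq2s$, we get $(1-|t|^2)^{1/2}|g_N(t)|\leq2\sqrt{2\pi}<6$.
For $t=(w-1)/(w+1)$ and $\re w\geq|z|^2$ we have
$2|z|/|w+1|\leq(1-|t|^2)^{1/2}$. This proves the first assertion.

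Let $m=2^N$ and let $e_0,\ldots,e_m$ be the standard basis of
$\CC^{m+1}$. Define $Je_k=e_{k+1}$ for $k<m$ and $Je_m=0$. Let
$H=[h_{k+l}]_{k,l=0}^m$, where
$$
h_{2^j}=N^{-1/2}2^{-j/2},\qquad j=1,\ldots,N,
$$
and all other $h_k$ are zero. Then $H=H^*$ and $HJ=J^*H$. The matrix
$$
G:=I+\sum_{k=0}^mJ^{*k}H^2J^k
$$
satisfies $G\geq I$ and $G-J^*GJ=I-J^*J+H^2\geq H^2$. Set
$$
A:=G^{1/2}JG^{-1/2},\qquad X:=G^{-1/2}HG^{-1/2}.
$$
Then $X=X^*$, $XA=A^*X$, and
$$
I-A^*A\geq G^{-1/2}H^2G^{-1/2}\geq G^{-1/2}HG^{-1}HG^{-1/2}=X^2.
$$
It follows that the nilpotent matrices
$$
T:=\begin{pmatrix}A&0\\0&A^*\end{pmatrix},\qquad
Z_0:=\begin{pmatrix}0&0\\X&0\end{pmatrix}
$$
commute and satisfy $Z_0^*Z_0\leq I-T^*T$ and $Z_0Z_0^*\leq I-TT^*$. For
$x=G^{1/2}e_0$ we have
$$
\|x\|^2=1+\sum_{j=1}^N(2^j+1)h_{2^j}^2\leq3,\qquad
\langle Xg_N(A)x,x\rangle=\langle Hg_N(J)e_0,e_0\rangle=\sqrt N.
$$
Hence $\|Z_0g_N(T)\|\geq\sqrt N/3$.

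Let $W_0=(I+T)(I-T)^{-1}$ and $Z=Z_0(I-T)^{-1}$. Then $Z^2=0$ and
$\Phi_N(W_0,Z)=\frac16Z_0g_N(T)$. The identities
$$
\re W_0=(I-T^*)^{-1}(I-T^*T)(I-T)^{-1}=(I-T)^{-1}(I-TT^*)(I-T^*)^{-1}
$$
show that $\re W_0$ dominates both $Z^*Z$ and $ZZ^*$. It remains to take
$W=W_0+\epsilon I$ with $\epsilon>0$ small.
\end{proof}

For $c>0$, consider the ball and the Siegel domain
$$
\cB_c:=\{(w,z):\re w>c(|w|^2+|z|^2)\},\qquad
\cU_c:=\{(w,z):\re w>c|z|^2\}.
$$
We use the standard parabolic scaling $(w,z)\mapsto(\delta w,\sqrt\delta
z)$. For small $\delta>0$, it maps a given compact subset of $\cU_c$ into
$\cB_c$, at distance at least a constant times $\delta$ from
$\partial\cB_c$. We consider test functions $\psi$ on $\cB_c$ for which
there is an operator $L$ such that
\begin{equation}\label{limit}
\|(\partial_w\psi)(\delta w,\sqrt\delta z)-L\|\to0\quad
\text{as }\delta\to0,\text{ locally uniformly on }\cU_c.
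\end{equation}
This holds, for example, if $\psi$ is holomorphic near the origin.

\begin{lemma}\label{local}
Let $\psi$ be a test function on $\cB_c$ satisfying \eqref{limit}. Let
$W,Z$ be commuting matrices with $Z^2=0$ and $\re W>2c(Z^*Z+ZZ^*)$. Then
$(\delta W,\sqrt\delta Z)$ is admissible for $\psi$ for all sufficiently
small $\delta>0$.
\end{lemma}

\begin{proof}
Put $P=4c(Z^*Z+ZZ^*)+\epsilon I$, with $\epsilon>0$ so small that
$S:=2W-P$ has $\re S>0$. For $\lambda\in\TT$, let
$V_\lambda=2(Z+\lambda Z^*)$. Since $Z^2=0$, the matrix $V_\lambda$ is
normal and $P=cV_\lambda^*V_\lambda+\epsilon I$. Thus $(P,V_\lambda)$ is a
commuting normal pair with spectrum in
$$
\{(c|z|^2+\epsilon,z):\ |z|\leq4\|Z\|\}\subset\cU_c.
$$
Choose a compact set $\Lambda\subset\cU_c$ containing this set, the disc
$\Delta_S\times\{0\}$, and a neighbourhood of $\sigma(W,Z)$. Fix
$w_0>c\max_\Lambda|z|^2$ and define
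$$
\psi_\delta(w,z):=\psi(\delta w,\sqrt\delta z),\qquad
k_\delta(w,z):=\psi_\delta(w_0,z)+\delta(w-w_0)L.
$$
The domain $\cU_c$ is convex. Integrating \eqref{limit} from $(w_0,z)$ to
$(w,z)$, we obtain
\begin{equation}\label{approx}
\max_\Lambda\|\psi_\delta-k_\delta\|=o(\delta).
\end{equation}
The function $\|\psi\|-1$ is negative and subharmonic on $\cB_c$. By
Hopf's lemma, there is $\gamma>0$ such that
$\|\psi_\delta\|\leq1-2\gamma\delta$ on $\Lambda$ for small $\delta$.
Consequently, $\|k_\delta\|\leq1-\gamma\delta$ on $\Lambda$ for small
$\delta$.

With $d\lambda$ denoting normalized arc length, $\int_\TT V_\lambda^j\,
d\lambda=(2Z)^j$ for all $j\geq0$. Expand $\psi_\delta(w_0,z)$ in powers
of $z$ and use $Z^2=0$. This gives
$$
k_\delta(W,Z)=\frac12\int_\TT k_\delta(P,V_\lambda)\,d\lambda
+\frac12k_\delta(S,0).
$$
The spectral theorem and \eqref{affine} now imply
$\|k_\delta(W,Z)\|\leq1-\gamma\delta$. By \eqref{approx},
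$\|\psi_\delta(W,Z)\|\leq1-\gamma\delta+o(\delta)$, which is less than $1$
for small $\delta$.
\end{proof}

\begin{proposition}\label{curved}
Let $\psi$ be a test function on $\cB_c$ satisfying \eqref{limit}, and let
$K>0$. There are an admissible pair $Y$ and a function $\varphi$,
holomorphic near $\{2\re w\geq|z|^2\}$ and bounded by one on this set,
such that $\|\varphi(Y)\|>K$. The pair $Y$ can be taken arbitrarily small
in norm.
\end{proposition}

\begin{proof}
Take $W,Z$ from Lemma \ref{hankel}, and put
$$
Y=\Big(\delta W,\frac{\sqrt\delta}{2\sqrt c}Z\Big),\qquad
\varphi(w,z)=\Phi_N\Big(\frac w\delta,\frac z{\sqrt{2\delta}}\Big).
$$
By Lemma \ref{local}, $Y$ is admissible for small $\delta$. Since $\Phi_N$
is linear in $z$, we have $\|\varphi(Y)\|\geq\sqrt N/(60\sqrt c)$. Choose
first $N$ and then $\delta$.
\end{proof}

\section{Test functions on smooth domains and on the polydisc}

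On the domains of this section, a single boundary point at which the
derivative of $Q$ has a limit is enough to produce an obstruction.

\begin{theorem}\label{smooth}
Let $\Omega\subset\CC^n$, $n\geq2$, be a bounded domain with $C^2$
boundary, and let $Q:\Omega\to B(\cE)$ be a test function. Assume one of
the following:
\begin{enumerate}
\item[(i)] $\dim\cE<\infty$ and the first derivatives of $Q$ are bounded;
\item[(ii)] the first derivatives of $Q$ extend norm continuously to
$\overline\Omega$.
\end{enumerate}
Then $K(\Omega,Q)=\infty$, and hence $H^\infty_Q\neq H^\infty(\Omega)$.
\end{theorem}

\begin{proof}
Let $p_0$ be a point of $\overline\Omega$ farthest from the origin, and
let $r=|p_0|$. The principal curvatures of $\partial\Omega$ at $p_0$ are
at least $1/r$. By continuity and compactness, for every
$p\in\partial\Omega$ near $p_0$, a ball of radius $2r$ tangent to
$\partial\Omega$ at $p$ contains $\Omega$.

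Choose such a $p$ at which the first derivatives of $Q$ have limits in the
Kor\'anyi--Stein approach regions. This is automatic in case (ii). In case
(i) it is possible by Stein's theorem \cite{St}, according to which a
bounded holomorphic function on a bounded $C^2$ domain has such limits at
almost every boundary point.

After a translation, a unitary map and a dilation, we may assume that
$p=0$ and
$$
\Omega\subseteq\{(w,z,z')\in\CC\times\CC\times\CC^{n-2}:\
|1-w|^2+|z|^2+|z'|^2<1\}.
$$
Then $2\re w\geq|z|^2$ on $\overline\Omega$. For large $c$, the domain
$\Omega$ contains the ball $\{\re w>c(|w|^2+|z|^2+|z'|^2)\}$. When $(w,z)$
ranges over a compact subset of $\cU_c$ and $\delta$ is small, the points
$(\delta w,\sqrt\delta z,0)$ therefore stay in one approach region. Thus
$\psi(w,z):=Q(w,z,0)$ satisfies \eqref{limit}. With $Y$ and $\varphi$ as
in Proposition \ref{curved}, the tuple $(Y,0)$ is admissible for $Q$, and
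$\varphi(w,z)$ lies in the unit ball of $A(\Omega)$.
\end{proof}

Case (ii) covers every operator space structure on Euclidean space. Thus
none of the universal commutative operator algebras of \cite{J1} over the
Euclidean ball has a norm equivalent to the supremum norm.

\begin{corollary}
Let $n\geq2$ and let $G_1,\ldots,G_n$ be Hilbert space operators with
$\|\sum z_iG_i\|=|z|$ for $z\in\CC^n$. There is no constant $K$ such that
$\|P(T)\|\leq K\sup_{|z|<1}|P(z)|$ for all polynomials $P$ and all
commuting tuples of matrices with $\|\sum G_i\otimes T_i\|<1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{smooth} to $Q(z)=\sum z_iG_i$, and use the density of
the polynomials in the ball algebra.
\end{proof}

\begin{theorem}\label{polydisc}
Let $n\geq3$ and let $Q$ be a matrix valued test function on $\DD^n$ which
is rational or has bounded first derivatives. Then
$K(\DD^n,Q)\geq C_3$. By Theorem \ref{triples}, it follows that
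$H^\infty_Q\neq H^\infty(\DD^n)$.
\end{theorem}

\begin{proof}
The first derivatives of $Q$ have nontangential limits at some
$p\in\TT^n$. For rational $Q$, take a point at which the denominators do
not vanish. In the other case, use the fact that bounded holomorphic
functions on $\DD^n$ have such limits almost everywhere on $\TT^n$
\cite[Chapter XVII]{Z}. Put
$$
\psi_\delta(w)=Q\big(p_1(1-\delta w_1),\ldots,p_n(1-\delta w_n)\big).
$$
Integrating the derivatives from $(1,\ldots,1)$, we find affine maps
$k_\delta$ such that $\psi_\delta=k_\delta+o(\delta)$ locally uniformly on
$\HH^n$. The Schwarz lemma gives
$$
\|Q(z)\|\leq\frac{\|Q(0)\|+\|z\|_\infty}{1+\|Q(0)\|\,\|z\|_\infty}.
$$
So, on each compact subset of $\HH^n$, we have
$\|k_\delta\|\leq1-\gamma\delta$ for some $\gamma>0$ and all small
$\delta$.

Let $K<C_3$, take $S_1,S_2,S_3$ and $\varphi$ from \eqref{cayley}, and set
$S_i=I$ for $i>3$. Choose $\epsilon>0$ with $\re S_i>\epsilon I$ for all
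$i$. Let $S^{(i)}$ be the tuple with $nS_i-(n-1)\epsilon I$ in place $i$
and $\epsilon I$ elsewhere. Then
$k_\delta(S)=\frac1n\sum_ik_\delta(S^{(i)})$, and \eqref{affine} shows
that $\|\psi_\delta(S)\|\leq1-\gamma\delta+o(\delta)$. Hence
$T_i=p_i(I-\delta S_i)$ defines an admissible tuple for small $\delta$.
The function $f(z)=\varphi\big(((1-\overline p_iz_i)/\delta)_{i=1}^3\big)$
is in the unit ball of $A(\DD^n)$, and $\|f(T)\|>K$.
\end{proof}

\section{Faces of matrix polyhedra}

In this section we prove the main theorem. In the first two lemmas, $M$ is
a connected complex manifold of dimension $d\geq1$, $R$ is a holomorphic
square matrix function on $M$, and $F$ is a component of $\{\|R\|<1\}$.
Let $\Sigma$ be the boundary of $\overline F$ in $M$. It is contained in
$\partial F$, where $\|R\|=1$, and it is nonempty unless $F$ is dense. Put
$$
E_q:=\ker\big(I-R(q)^*R(q)\big),\qquad q\in\Sigma.
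$$
A point $p\in\Sigma$ is {\it regular} if, near $p$, we have $F=\{\rho<0\}$
for a real analytic function $\rho$ with $d\rho\neq0$, and $\dim E_q$ is
constant on $\Sigma$.

\begin{lemma}\label{regular}
The regular points are dense in $\Sigma$.
\end{lemma}

\begin{proof}
The real analytic function $u=\det(I-R^*R)$ is positive on $F$ and zero on
$\partial F$. In a given nonempty relatively open subset of $\Sigma$,
choose a point $p$ at which the order of vanishing $m$ of $u$ is least.
In a chart, some derivative $\rho$ of $u$ of order $m-1$ has
$d\rho(p)\neq0$. By minimality, $\rho$ vanishes on $\Sigma$ near $p$.

The hypersurface $\{\rho=0\}$ splits a small neighbourhood of $p$ into two
connected parts. Neither meets $\Sigma$, so each lies in the interior of
$\overline F$ or in the complement of $\overline F$. Both possibilities
occur, since $p\in\Sigma$. Hence $\Sigma=\{\rho=0\}$ near $p$. It follows
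that $u=\rho^mu_1$ with $u_1(p)\neq0$. The part lying in $\overline F$
therefore misses $\partial F$ near $p$, and so lies in $F$. After a change
of sign, $F=\{\rho<0\}$ near $p$. Finally, $\dim E_q$ is upper
semicontinuous, so it is constant near a point of this piece of $\Sigma$
where it is least.
\end{proof}

Below, $O(a^i)$ denotes $a^i$ times a holomorphic matrix function, and an
empty matrix has norm zero.

\begin{lemma}\label{dichotomy}
Let $p$ be a regular point. After multiplying $R$ on the left and on the
right by suitable constant unitaries, and writing $1-a$ for its $(1,1)$
entry, one of the following holds.
\begin{enumerate}
\item[(I)] There are a regular point $q$ and another entry $b$ of the
first row or the first column of $R$ such that $a(q)=b(q)=0$ and
$da\wedge db\neq0$ at $q$. At this point, $\re da$ is a negative multiple
of $d\rho$.
\item[(II)] We have $a(p)=0$, and $\re da$ is a negative multiple of
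$d\rho$ at $p$. Near $p$, the complex hypersurface $\{a=0\}$ lies in
$\Sigma$ and
\begin{equation}\label{block}
R=\begin{pmatrix}I_k-aA+O(a^2)&O(a)\\O(a)&R'\end{pmatrix},
\end{equation}
where $A>0$ is a constant matrix and $\|R'(p)\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in\Sigma$ be near $p$, let $\xi\in E_q$ be a unit vector, and put
$\eta=R(q)\xi$. The function $a_{q,\xi}=1-\langle R\xi,\eta\rangle$
vanishes at $q$ and has positive real part on $F$. By Hopf's lemma,
\begin{equation}\label{hopf}
\re da_{q,\xi}\ \text{ is a negative multiple of $d\rho$ at $q$}.
\end{equation}
In particular, the kernel of $da_{q,\xi}$ at $q$ is the complex tangent
space $H_q$ of $\Sigma$. For $v\in H_q$ we therefore have
$dR_q(v)\xi\perp\eta$ and $dR_q(v)^*\eta\perp\xi$.

Suppose that $dR_q(v)\xi\neq0$ for some such $q,\xi,v$, and let $\eta'$ be
this vector normalized. Then $b=\langle R\xi,\eta'\rangle$ vanishes at $q$
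and $db_q(v)\neq0$. So (I) holds, with $a=a_{q,\xi}$. If instead
$dR_q(v)^*\eta\neq0$, normalize it to get $\xi'$ and take
$b=\langle R\xi',\eta\rangle$. Since $R(q)^*\eta=\xi$, we again obtain
(I).

We may thus assume that, for all $q\in\Sigma$ near $p$,
\begin{equation}\label{flat}
dR_q(v)\xi=0,\qquad dR_q(v)^*R(q)\xi=0,\qquad \xi\in E_q,\ v\in H_q.
\end{equation}
Choose the unitaries so that $R(p)=I_k\oplus R'(p)$ with $\|R'(p)\|<1$.
Consider a smooth curve in $\Sigma$ which starts at $p$ and whose velocity
lies in the spaces $H_q$. Along this curve, let $B=I-R^*R$ and let $\Pi$
be the orthogonal projection onto $\ker B$. The projection $\Pi$ is
smooth, because $B$ has constant rank. By \eqref{flat}, $\dot B\Pi=0$.
Differentiating $B\Pi=0$ gives $B\dot\Pi=0$, that is,
$\dot\Pi=\Pi\dot\Pi$. Taking adjoints, $\dot\Pi=\dot\Pi\Pi$. Since also
$\dot\Pi=\Pi\dot\Pi+\dot\Pi\Pi$, we get $\dot\Pi=0$. Using \eqref{flat}
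once more, we see that $R\xi=\xi$, and hence $R^*\xi=\xi$, along the curve
for all $\xi\in E_p=\CC^k$. Thus $R=I_k\oplus R'$ and $a=0$ along the
curve.

Let $X_1,\ldots,X_{2d-2}$ be a smooth real frame of the bundle $(H_q)$
near $p$. Send a small $t\in\RR^{2d-2}$ to the image of $p$ under the time
one flow of $\sum t_iX_i$. This map is an immersion at $0$. Its values lie
in $\{a=0\}$, which has the same real dimension, so they fill a
neighbourhood of $p$ in $\{a=0\}$. (For $d=1$ this neighbourhood is the
point $p$.) Therefore, near $p$, the hypersurface $\{a=0\}$ lies in
$\Sigma$, and $R=I_k\oplus R'$ on it.

The upper left block of $R$ can now be written as $I_k-a\widetilde A$,
where $\widetilde A$ is holomorphic and has $(1,1)$ entry $1$. If $a(q)=0$
and $\xi\in\CC^k$ is a unit vector, then
$a_{q,\xi}=a\langle\widetilde A\xi,\xi\rangle$. Apply \eqref{hopf} to this
function and to $a$. A complex linear functional is determined by its real
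part, so $\langle\widetilde A(q)\xi,\xi\rangle>0$. Hence $\widetilde A$ is
holomorphic and positive definite on $\{a=0\}$ near $p$. It is therefore
constant there, which proves (II).
\end{proof}

\begin{theorem}\label{main}
Let $(\Omega,Q)$ be a matrix polyhedron in $\CC^n$.
\begin{enumerate}
\item[(i)] If $n\geq2$ and, near some boundary point, $\Omega$ is one side
of a $C^2$ hypersurface with nonzero Levi form, then $K(\Omega,Q)=\infty$.
\item[(ii)] If $n\geq3$, then $K(\Omega,Q)\geq C_3$.
\end{enumerate}
In view of Theorem \ref{triples}, in both cases some function in
$A(\Omega)$ does not belong to $H^\infty_Q$.
\end{theorem}

\begin{proof}
We prove (ii); part (i) will follow from the same argument. Let $Q$ be
holomorphic on a connected open set $U\supset\overline\Omega$. Multiplying
$Q$ by constant unitaries does not change the admissible tuples.

\smallskip
{\it Step 1: the faces.} We construct successively the following objects:
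\begin{itemize}
\item functions $a_1,\ldots,a_j$ on $U$, such that each $1-a_i$ is a
diagonal entry of $Q$, and a lower right square corner $Q_j$ of $Q$;
\item an irreducible analytic subset $V_j$ of $U$, of dimension $n-j$, on
which $a_1,\ldots,a_j$ vanish, and such that
$$
M_j:=\{z\in V_j:\ da_1\wedge\cdots\wedge da_j\neq0\text{ at }z\}
$$
is nonempty;
\item a component $F_j$ of $\{z\in M_j:\|Q_j(z)\|<1\}$ with
$F_j\subseteq\overline\Omega$.
\end{itemize}
We start with $Q_0=Q$, $V_0=M_0=U$ and $F_0=\Omega$. Near each point of
$M_j$, the set $V_j$ coincides with the manifold $\{a_1=\cdots=a_j=0\}$,
since they have the same dimension. As $V_j$ is irreducible, $M_j$ is a
connected manifold which is dense in $V_j$ (see \cite[Chapter 1]{Ch}).

Suppose that stage $j\leq2$ has been reached. If $F_j$ were dense in
$M_j$, then $V_j\subseteq\overline\Omega$ would be a compact analytic set
of positive dimension, which is impossible. So Lemmas \ref{regular} and
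\ref{dichotomy} apply to $M_j$, $Q_j$ and $F_j$, at some regular point
$p$. We extend the unitaries which occur there by the identity and apply
them to $Q$. This does not disturb the previous stages. The entries $1-a$
and $b$ are then defined on all of $U$. If (I) holds, we stop.

If (II) holds, put $a_{j+1}=a$ and let $Q_{j+1}$ be the corner
corresponding to $R'$. Let $V_{j+1}$ be the irreducible component of
$V_j\cap\{a=0\}$ through its smooth point $p$. Then
$p\in M_{j+1}\subset M_j$. Let $F_{j+1}$ be the component which contains
$p$. By the identity theorem on $M_{j+1}$, the off-diagonal blocks of
$Q_j$ vanish on $M_{j+1}$ and its upper left block $Q_j^{11}$ equals $I_k$
there. The identity theorem applies next to $(I_k-Q_j^{11})/a$. Hence
$Q_j|_{M_j}$ has the form \eqref{block}, with the same $A>0$, near {\it
every} point of $M_{j+1}$. The inclusion
$F_{j+1}\subseteq\overline\Omega$ is proved in Step 2.

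\smallskip
{\it Step 2: lifting from a face.} Let $(a,y)$ be a chart of $M_j$ in
which $M_{j+1}=\{a=0\}$. Let $(S,Y)$ be a commuting tuple of matrices such
that
$$
\re S>0,\qquad \sigma(0,Y)\subset F_{j+1},\qquad\|Q_{j+1}(0,Y)\|<1,
$$
with $\sigma(0,Y)$ in the chart. We claim that, for small $\delta>0$,
\begin{equation}\label{lift}
\sigma(\delta S,Y)\subset F_j\quad\text{ and }\quad\|Q_j(\delta S,Y)\|<1.
\end{equation}
Write $X=Q_j(\delta S,Y)$ and $X'=Q_{j+1}(0,Y)$. By \eqref{block},
$$
I-X^*X=\begin{pmatrix}2\delta A\otimes\re S+O(\delta^2)&O(\delta)\\
O(\delta)&I-X'^*X'+O(\delta)\end{pmatrix}.
$$
The lower right block is uniformly positive, and its Schur complement is
$2\delta A\otimes\re S+O(\delta^2)$. This gives the norm estimate in
\eqref{lift}.

Now fix a sector $\Gamma=\{s\neq0:|\arg s|\leq\theta\}$, with
$0<\theta<\pi/2$, which contains $\sigma(S)$. Apply the same estimate to
scalars. It shows that every $q\in F_{j+1}$ has a small polydisc
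neighbourhood $N_q\subset M_j$, in coordinates $(a,y)$, such that
$\|Q_j\|<1$ on the connected set $N_q\cap a^{-1}(\Gamma)$. These sets
overlap for nearby points $q$. Hence the component of $\{\|Q_j\|<1\}$
containing them is a locally constant, and so a constant, function of
$q\in F_{j+1}$. For $q=p$ it is $F_j$, because $\re da$ is a negative
multiple of $d\rho$ at $p$. This proves \eqref{lift}. It also shows that
$F_{j+1}\subseteq\overline{F_j}\subseteq\overline\Omega$, and so completes
stage $j+1$.

The construction ends either with (I) at a stage $j\leq2$, or on reaching
stage $3$.

\smallskip
{\it Step 3: a curved face.} Suppose that (I) holds at $q\in M_j$.
Complete $a_1,\ldots,a_j,a,b$ to a coordinate system of $\CC^n$ centred at
$q$. In this chart, $M_i=\{a_1=\cdots=a_i=0\}$ for $i\leq j$. On the
$(a,b)$-plane, a defining function of $F_j$ has the form
$-\re a+O(|a|^2+|b|^2)$. So, for large $c$, the ball $\cB_c$ in this plane
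lies in $F_j$.

Given $K>0$, apply Proposition \ref{curved} to the restriction of $Q_j$ to
this ball, obtaining $Y$ and $\varphi$. Set the remaining coordinates
equal to zero and use \eqref{lift} $j$ times with $S=I$. We obtain a tuple
$T$, admissible for $Q$, with $(a(T),b(T))=Y$. Since $1-a$ and $b$ are
entries of one row or one column of $Q$, we have $|1-a|^2+|b|^2\leq1$ on
$\overline\Omega$. Thus $2\re a\geq|b|^2$ there. It follows that
$f=\varphi(a,b)$ is holomorphic near $\overline\Omega$ and bounded by one
on it, while $\|f(T)\|>K$. Hence $K(\Omega,Q)=\infty$.

\smallskip
{\it Step 4: three flat faces.} Suppose that stage $3$ is reached. Fix
$q\in F_3$ and complete $a_1,a_2,a_3$ to a coordinate system centred at
$q$. Given $K<C_3$, take $S_1,S_2,S_3$ and $\varphi$ from \eqref{cayley}.
Start with the scalar tuple $qI$ and use \eqref{lift} with $S_3$, then
with $S_2$, and then with $S_1$. This gives positive numbers
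$\delta_3,\delta_2,\delta_1$, chosen in this order, and an admissible
tuple $T$ with $a_i(T)=\delta_iS_i$. Since $\re a_i\geq0$ on
$\overline\Omega$, the function
$$
f=\varphi(a_1/\delta_1,a_2/\delta_2,a_3/\delta_3)
$$
is holomorphic near $\overline\Omega$ and bounded by one on it. Moreover,
$\|f(T)\|>K$. This proves (ii).

\smallskip
Under the hypothesis of (i), Lemma \ref{regular}, with $M=U$ and
$F=\Omega$, gives a regular point $p$ at which the Levi form is not zero.
No complex hypersurface through $p$ lies in $\partial\Omega$. So
alternative (I) of Lemma \ref{dichotomy} holds, and Step 3 applies with
$j=0$. The last assertion of the theorem follows from Proposition
\ref{reduce}.
\end{proof}

If $(\Omega,Q)$ is a matrix polyhedron and $Q'$ is any matrix valued test
function holomorphic near $\overline\Omega$, then $(\Omega,Q\oplus Q')$ is
again a matrix polyhedron. So the failure in Theorem \ref{main} cannot be
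repaired by imposing finitely many further inequalities of this kind.

\begin{corollary}
Let $\Omega$ be a bounded symmetric domain in its standard circular
realization. There is a matrix polyhedron $(\Omega,Q)$ with
$H^\infty_Q=H^\infty(\Omega)$ if and only if $\Omega$ is linearly
equivalent to the disc or the bidisc.
\end{corollary}

\begin{proof}
On the disc and the bidisc, the diagonal matrix of the coordinates has
this property \cite{Ag}. The only other bounded symmetric domain of
dimension at most two is the ball of $\CC^2$, which is excluded by Theorem
\ref{main}(i). The remaining domains are excluded by Theorems
\ref{main}(ii) and \ref{triples}.
\end{proof}

\begin{corollary}
Let $(\Omega,Q)$ satisfy either hypothesis of Theorem \ref{main}. There is
a commuting tuple $T$ of Hilbert space operators, with Taylor spectrum in
$\overline\Omega$ and $\|Q(T)\|\leq1$, which is not jointly similar to any
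tuple $T'$ satisfying $\|f(T')\|\leq\sup_\Omega|f|$ for all $f$
holomorphic near $\overline\Omega$.
\end{corollary}

\begin{proof}
In Steps 3 and 4 above, the point $q$ does not depend on $K$, and the
tuple can be taken arbitrarily close to $qI$. Using Theorem \ref{triples}
in Step 4, we obtain admissible tuples $T^{(k)}$ with
$\|T^{(k)}-qI\|\to0$. We also obtain functions $f_k$, holomorphic near
$\overline\Omega$ and bounded by one on it, with
$\|f_k(T^{(k)})\|>k$. The Taylor spectrum of $T=\bigoplus_kT^{(k)}$ is
$\{q\}\cup\bigcup_k\sigma(T^{(k)})$. We have $\|Q(T)\|\leq1$ and
$\|f_k(T)\|>k$ for all $k$, which rules out the similarity.
\end{proof}

\end{document}
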